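# Newton polygons on Ekedahl–Oort strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Oort's problem of deciding which Newton strata meet a given Ekedahl–Oort stratum. We describe the generic Newton polygon $\xi_w$ of a stratum by a taut string, and prove a general existence theorem for the polygons above it. For almost all Ekedahl–Oort strata of $\mathcal A_g$, this solves the problem up to a margin independent of $g$ and $p$: a symmetric polygon occurs only if its break points lie on or above $\xi_w$, and it does occur if they lie at least $2$ above $\xi_w$. The same holds for unpolarized $p$-divisible groups.

## 1. Introduction

Which Newton polygons can a $p$-divisible group with given $p$-kernel have? This question underlies the work on central streams [O3] and their boundaries [Hi1, Hi2]. The following was known.

- **The generic polygon.** Harashita [Ha1, Ha2] gave an algorithm for it, and Viehmann [Vi] treated general groups. Higuchi [Hi1] determined it on the boundary components of certain central streams.
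- **The basic polygon.** Its occurrence is decided by Görtz–He–Nie [GHN]. Muller [Mu] and Shimada [Sh] made this explicit for $\mathcal A_g$. They proved that almost every stratum of $p$-rank zero meets the supersingular locus.
- **Intermediate polygons.** These are known for special strata, such as those of $a$-number one [O1] and the cordial ones [MV]. There are algorithms that test a given pair [He1, Zi]. The complete answer is known for $g\le5$, where gaps already appear [GLP].

We prove that intermediate polygons exist on general strata.

### Types

We work over $\overline{\mathbb F}_p$. A cyclic word $\alpha=(\alpha_i)_{i\in\mathbb Z/n}$ in the letters $0,1$ defines a Dieudonné module killed by $p$. It has a *standard basis* $e_i$ with
$$Fe_{i-1}=e_i\ \text{ if }\alpha_i=0,\qquad Ve_i=e_{i-1}\ \text{ if }\alpha_i=1,$$
and all other values of $F,V$ on the basis are zero. By Kraft [Kr], $p$-kernels are classified by finite multisets $w$ of primitive cyclic words, which we call *types*. A proper power of a word is read as several copies of that word.

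Our statements have two versions.

- In the *unpolarized case*, $\mathcal N(w)$ is the set of Newton polygons of Dieudonné modules of type $w$.
- In the *polarized case*, $w$ is stable under exchanging $0$ and $1$, the modules are principally quasi-polarized, and all polygons are symmetric.

Polarized types of length $2g$ index the $2^g$ Ekedahl–Oort strata of $\mathcal A_g$ [O2]. The set $\mathcal N(w)$ is then the set of Newton strata meeting the stratum [Ha1, Prop. 5.3].

The words $0$ and $1$ split off and contribute the slopes $0$ and $1$. We therefore always discard them. Let $h$ be the remaining total length and $d$ the number of $1$'s. A *polygon* is a convex polygon from $(0,0)$ to $(h,d)$ with integral vertices. Its *break points* are its vertices other than the two ends.

### Results

For a word $\alpha$ of length $n$, define $S_i$ by $S_0=0$ and $S_i-S_{i-1}=\alpha_i$. A *string* is a function $\phi:\mathbb Z\to\mathbb R$ with
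$$S_i\le\phi(i)\le S_i+1,\qquad \phi(i+n)=\phi(i)+S_n .$$
Its *slopes* are $\delta_i=\phi(i)-\phi(i-1)$, for $i\in\mathbb Z/n$. It is *taut* if it minimizes $\sum\delta_i^2$; this determines the slopes. Let $\xi_w$ be the polygon obtained by sorting the taut slopes of all words of $w$.

**Theorem 1.** The polygon $\xi_w$ belongs to $\mathcal N(w)$, and every member of $\mathcal N(w)$ lies on or above it.

For example, the boundary component computed in [Hi1, §3.2] has the word $00010000101011011$. Its generic slopes are $1/4,1/2,3/5$, with multiplicities $8,4,5$.

Our main result is a near converse.

**Theorem 2.** For a proportion tending to $1$ of the Ekedahl–Oort strata of $\mathcal A_g$ as $g\to\infty$, the set $\mathcal N(w)$ contains every symmetric polygon $\zeta$ such that
$$\zeta(i)\ge\xi_w(i)+2\quad\text{at each break point }(i,\zeta(i))\text{ of }\zeta.$$
The same holds without symmetry for unpolarized types, as the height tends to infinity.

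For scale, each run of three or more $0$'s contributes at least $1/2$ to the depth of $\xi_w$ below the supersingular line. That depth is therefore typically of order $g$. The case where $\zeta$ has no break point is the Muller–Shimada asymptotic.

Theorem 2 comes from a criterion for individual strata. Let $I_\alpha$ be the closed interval spanned by the taut slopes of $\alpha$. Call $\alpha$ *Christoffel* if it has a linear string with $S_i<\phi(i)<S_i+1$ for all $i$. There is one primitive Christoffel word of each rational slope.

Let $\lambda_-$ and $\lambda_+$ be the first and last slopes of $\xi_w$. Call $w$ *connected* if

- $\lambda_-<\lambda_+$,
- the intervals $I_\alpha$ cover $[\lambda_-,\lambda_+]$, and
- no Christoffel word of $w$ has slope $\lambda_\pm$.

Every type is a sum of connected types and types with a single taut slope.

For a polygon $\zeta$ with slopes $\zeta_1,\dots,\zeta_h$, put
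$$H_\zeta(\lambda)=\sum_j\min(\lambda,\zeta_j)=\min_i\big(\zeta(i)+\lambda(h-i)\big).$$
For $\lambda=r/s$ in lowest terms, put $e(\lambda)=s\,(H_\zeta(\lambda)-H_{\xi_w}(\lambda))$. This integer is the lattice distance between the supporting lines of slope $\lambda$ of the two polygons.

**Theorem 3.** Let $w$ be connected. Then $\zeta\in\mathcal N(w)$ provided that

1. all slopes of $\zeta$ lie strictly between $\lambda_-$ and $\lambda_+$, and
2. $e(\lambda)\ge2$ for every slope $\lambda\neq\lambda_\pm$ of $\xi_w$.

In (2), $e(\lambda)\ge1$ suffices if $\lambda$ occurs only in Christoffel words. In the unpolarized case, it suffices for all $\lambda\ne\lambda_\pm$ if the first and last edges of $\xi_w$ have no interior lattice point.

The constant $2$ in Theorem 3 cannot be lowered in general (§8). We do not decide all polygons close to $\xi_w$. For some $w$, condition (2) cannot be met, because an endpoint is too close to the line of an edge. Section 7 removes this difficulty for almost all $w$.

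**Method.** A theorem of He replaces $F,V$ by commuting variables $x,y$. The problem becomes that of prescribing the determinant of a matrix given modulo $xy$. We reach the desired determinant from a generic lift by one perturbation of rank one. Duality on the curve defined by the generic determinant reduces this to quadratic equations on a Lagrangian subspace.

## 2. Strings

Put $q_i=\phi(i)-S_i\in[0,1]$, so that $\delta_i=\alpha_i+q_i-q_{i-1}$. The rise of a string over an interval thus differs from the number of $1$'s in it by at most one. Call $i$ a *top* if $q_i=1$ and a *bottom* if $q_i=0$.

For a taut string, varying $\phi(i)$ shows that the slope can increase only at a top and decrease only at a bottom. Hence:

> **(T)** A finite maximal interval of steps of slope $\le\lambda$ runs from a bottom to a top. Its rise is one more than its number of $1$'s.

The dual statement holds for slopes $\ge\lambda$. In particular, the taut slopes lie in $(0,1)$, and $\xi_w$ has integral vertices.

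Given a string for each word of $w$, write $H_\phi(\lambda)=\sum\min(\lambda,\delta_i)$, summed over all steps of all words.

**Lemma 4.** If $\zeta\in\mathcal N(w)$, then $H_\zeta\ge H_\phi$ for every choice of strings.

*Proof.* This is a weighted form of Mazur's inequality. By continuity we may assume $0<q_i<1$. Lift a standard basis to a basis $(e_i)$ of the Dieudonné module. Set $(e'_{i-1},e''_i)=(e_{i-1},Fe_{i-1})$ if $\alpha_i=0$, and $(e'_{i-1},e''_i)=(Ve_i,e_i)$ otherwise. Then $Fe'_{i-1}=p^{\alpha_i}e''_i$.

The three bases agree modulo $p$. They therefore define the same valuation $\sum c_ie_i\mapsto\min(v_p(c_i)+q_i)$. So $\wedge^jF$ raises the induced valuation by at least the sum of the $j$ smallest $\delta_i$. Its smallest slope $\zeta(j)$ is at least that sum. ∎

## 3. Passage to plane curves

Let $E=\mathbb C[[x,y]]$ and $t=xy$. A bar denotes the $\mathbb C$-linear involution exchanging $x$ and $y$. To a word, attach the $E$-module with generators $e_i$ and relations
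$$xe_{i-1}-e_i\quad(\alpha_i=0),\qquad e_{i-1}-ye_i\quad(\alpha_i=1).\tag{3.1}$$
We allow nonzero rational coefficients on the terms.

Call $i$ a *peak* if $\alpha_i\alpha_{i+1}=10$ and a *valley* if $\alpha_i\alpha_{i+1}=01$. Eliminating generators gives a presentation with one generator for each peak and one relation for each valley. Each run $0^j$ or $1^j$ joins a peak to a valley, and contributes a multiple of $x^j$ or $y^j$ to the corresponding entry.

Let $A_0$ be the resulting block diagonal matrix for $w$, of size $\nu$. Put $N=\operatorname{coker}(A_0)/t$. The determinant of each block is a combination of a power of $x$ and a power of $y$. Choose the coefficients so that equal words have different ratios of these two terms. By Gelfand–Ponomarev [GP], the summands of $N$ are then indecomposable and pairwise non-isomorphic.

In the polarized case, pair each word with its complement, and pair up repeated self-complementary words. A leftover word is complemented by a half turn. This gives an involution on positions, which we use to identify peaks with valleys. Giving equal coefficients to corresponding runs makes $A_0$ *Hermitian*: $\bar A_0^T=A_0$. A pair of words has arbitrary reciprocal ratios and a leftover word has ratio $1$, so the previous requirement can still be met.

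A *lift* is a matrix $A\equiv A_0\pmod t$, required to be Hermitian in the polarized case. Put $f=\det A$. Modulo $t$, it is a combination of $x^{h-d}$ and $y^d$ with nonzero coefficients. The module $M=\operatorname{coker}A$ is free of rank $h$ over $\mathbb C[[t]]$, and $M/tM=N$.

Identify the lattice point $(i,j)$ with the monomial $x^{h-d-i+j}y^j$. The Newton polygon of $f$ is then that of the operator $x$ on $M$.

Suppose $f$ is reduced. Put $R=E/(f)$ and $M^*=\operatorname{coker}A^T$. The modules $M,M^*$ are torsion-free of rank one over $R$. The product
$$[\beta]\cdot[\gamma]=\gamma^T\operatorname{adj}(A)\,\beta\in R$$
identifies each with the dual of the other [Ei]. Let $\omega$ be the Poincaré residue of $-dx\wedge dy/f$, which generates the dualizing module. Duality for curves gives:

> **(D)** Inside their scalar extensions to the total ring of fractions of $R$, the modules $M$ and $M^*$ are exact annihilators under $\sum_k\operatorname{Res}_k(mm^*\omega)$. Here $k$ runs over the branches.

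In the polarized case, $\beta\mapsto\bar\beta$ induces a bijection $M\to M^*$, written $m\mapsto\bar m$. Also $\bar f=f$ and $\bar\omega=-\omega$. Duality for $R$ over $\mathbb C[[t]]$ then shows that $\langle m,n\rangle=\operatorname{Tr}(m\bar n\omega)/dt$ is a perfect alternating form. Since $\langle xm,n\rangle=\langle m,yn\rangle$, the operator $x$ is a symplectic similitude with multiplier $t$.

**Proposition 5.** If a lift has reduced determinant with polygon $\zeta$, then $\zeta\in\mathcal N(w)$. Conversely, for a single word in the unpolarized case, every member of $\mathcal N(w)$ is the polygon of a lift, if complex coefficients are allowed in $A_0$.

*Proof.* Let $G=\mathrm{GL}_h$ or $\mathrm{GSp}_h$. We use He's theorem [He3, Thm. 1.1]. Suppose a regular semisimple $\gamma\in G(\mathbb C((t)))$ and an element $b\in G(\breve{\mathbb Q}_p)$ have the same Newton and Kottwitz invariants. Then, for each $\tilde w$ in the Iwahori–Weyl group, $\gamma$ is conjugate into the Iwahori double coset $I\tilde wI$ if and only if $b$ is $\sigma$-conjugate into the corresponding double coset. The latter condition is the same in mixed and equal characteristic, since it is computed by class polynomials [He1, He2].

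We recall how types give double cosets [O2]. A full flag $N_\bullet$ of $M/tM$, self-dual in the polarized case, is *final* if it contains all $xN_i$ and $y^{-1}N_i$. Let $M_i\subset M$ be the preimages. The relative position of the chains $M_\bullet$ and $xM_\bullet$ is determined by the lattices $xM_i+tM$ and $xM_i\cap tM$. For a final flag, these are members of the periodic chain. So the operators for which a fixed flag is final, with given numbers $\dim xN_i$, form one Iwahori double coset. The same holds for Dieudonné modules, where these numbers determine the type.

The canonical filtration of $N$, generated by $x$ and $y^{-1}$, consists of coordinate subspaces. It has the same numerical data as that of the Dieudonné module of type $w$. Its graded pieces are permuted by isomorphisms. To refine it to a final flag, choose in each cycle a flag stable under the return map. In the polarized case, choose dual flags in dual cycles. For a self-dual cycle, use a flag fixed by the half-return map composed with duality. Such a flag exists because every automorphism of a general linear group fixes a Borel subgroup [St, 7.2].

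As $f$ is reduced, $x$ has distinct eigenvalues. He's theorem gives the first assertion.

Conversely, He's theorem gives a lattice $M$ with polygon $\zeta$ and a final flag with the data of $w$. For a single word, [GP] gives $M/tM\cong N$ for suitable coefficients. Lifting generators and relations gives $A$. ∎

## 4. The generic lift

Write $\xi=\xi_w$. For rational $\lambda=r/s\in(0,1)$, let $v_\lambda$ be the monomial valuation with $v_\lambda(x)=\lambda$ and $v_\lambda(y)=1-\lambda$. Put $z=y^r/x^{s-r}$, which has value zero. A series with polygon $\zeta$ has value $H_\zeta(\lambda)-\lambda d$.

Let $\mathfrak F$ be the Fitting ideal of $N$. It is generated by the maximal minors of $(A,\ t\cdot1_\nu)$, for any lift $A$.

If $v_\lambda(G)\ge v_\lambda(\mathfrak F)$, write the terms of $G$ of value $v_\lambda(\mathfrak F)$ as a fixed monomial times a Laurent polynomial $G_\lambda(z)$. When $\lambda$ is a slope of $\xi$, we take the monomial at the left end of that edge, as the next lemma permits.

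**Lemma 6.**

1. $v_\lambda(\mathfrak F)=H_\xi(\lambda)-\lambda d$.
2. The greatest common divisor $Q_\lambda$ of the $G_\lambda$, for $G\in\mathfrak F$, has one simple root in $\mathbb C^*$ for each Christoffel word of slope $\lambda$, and no other root there.
3. If $\lambda$ is interior to some $I_\alpha$, then $v_\lambda(\det A_0)>v_\lambda(\mathfrak F)$.

*Proof.* Fitting ideals multiply in direct sums, and equal words were given different ratios. So consider one word, presented by (3.1), with a taut string.

The ideal is generated by the binomial determinant and by $t^j$ times the minors omitting $j\ge1$ relations and $j$ generators. The graph of the matrix is a cycle, so these proper minors are monomials or zero.

Put $p_i=\min(\lambda,\delta_i)+q_{i-1}-\lambda\alpha_i$. In relation $i$:

- the coefficient of $e_{i-1}$ has value $\ge p_i-q_{i-1}$, with equality exactly when $\delta_i\ge\lambda$;
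- the coefficient of $e_i$ has value $\ge p_i-q_i$, with equality exactly when $\delta_i\le\lambda$.

One of these coefficients is a unit, so $p_i\le\max(q_{i-1},q_i)\le1$. The element of $\mathfrak F$ obtained by omitting relations $J$ and generators $J'$ has value at least
$$H_\xi(\lambda)-\lambda d+\sum_{i\in J}(1-p_i)+\sum_{i\in J'}q_i .\tag{4.1}$$
The binomial has value $\min(\lambda h,d)-\lambda d$. This equals $H_\xi(\lambda)-\lambda d$ exactly when $\lambda$ is not interior to $I_\alpha$. If $\lambda\notin I_\alpha$, its initial form is a monomial.

For a Christoffel word, take $0<q_i<1$. By (4.1), only the binomial attains the bound. At the slope of the word it is linear in $z$, since $\gcd(h,d)=1$.

Finally, let $\alpha$ be non-Christoffel and $\lambda\in I_\alpha$. We can divide the cycle into alternating *high* and *low* intervals. High intervals run from a top to a bottom and have slopes $\ge\lambda$. Low intervals run from a bottom to a top and have slopes $\le\lambda$. For a nonlinear string this follows from (T) and its dual. A linear string must have both a top and a bottom, since otherwise a small translation would show that $\alpha$ is Christoffel.

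Omit relation $i$ at each dividing top, and generator $i$ at each dividing bottom. At such a top, $\alpha_i\le\delta_i<1$, so $\alpha_i=0$ and $p_i=1$. Match each high relation $i$ with $e_{i-1}$, and each remaining low relation $i$ with $e_i$. This gives a monomial of $\mathfrak F$ attaining the bound. All three assertions follow. ∎

Let $\mathcal B$ be the space of complex $\nu\times\nu$ matrices, symmetric in the polarized case. From now on, fix $B\in\mathcal B$ with coordinates algebraically independent over $\overline{\mathbb Q}$. Put
$$A=A_0+tB,\qquad f=\det A.$$
The coefficients of $f$ can be regarded as polynomials in $B$.

**Proposition 7.** The polygon of $f$ is $\xi$. For each slope $\lambda$ of $\xi$ we have $f_\lambda=Q_\lambda D_\lambda$, where $D_\lambda$ is constant in $z$ or irreducible over $\overline{\mathbb Q}(B)$. The roots of $D_\lambda$ are transcendental. If $w$ is connected, the coefficient of $f$ at each break point of $\xi$ is a nonconstant irreducible polynomial in $B$.

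*Proof.* We use two facts.

First, every $\nu$-plane $U$ in a symplectic $2\nu$-space has a Lagrangian complement. Indeed, write $U=U_0\oplus U_1$ and $U^\perp=U_0\oplus U_2$, with $U_0$ the radical. Take the graph of an anti-isometry $U_1\to U_2$, plus a Lagrangian complement of $U_0$ in $(U_1\oplus U_2)^\perp$. Consequently, the graph of a general element of $\mathcal B$ is complementary to any given $\nu$-plane.

Second, a nonconstant linear combination of minors is irreducible on $\mathcal B$. It defines a hyperplane section of the Grassmannian or Lagrangian Grassmannian, and the hyperplane class generates the Picard group.

Fix any rational $\lambda\in(0,1)$. The $G_\lambda/Q_\lambda$, for $G$ a maximal minor of $(A_0,t\cdot1_\nu)$, satisfy the Plücker relations and have no common zero in $\mathbb C^*$. By Cauchy–Binet and the first fact, $D_\lambda=f_\lambda/Q_\lambda$ is a nonzero polynomial in $B$ at each $z\in\mathbb C^*$.

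So $v_\lambda(f)=v_\lambda(\mathfrak F)$, and $f$ has polygon $\xi$. Normalizing $Q_\lambda(0)=1$, we also see that $D_\lambda$ has no factor depending on $z$ alone and no algebraic root. The second fact, applied over $\overline{\mathbb C(z)}$, and Gauss's lemma give irreducibility.

If $w$ is connected, some rational number between two consecutive slopes is interior to some $I_\alpha$. By Lemma 6(3), the coefficient at that break point vanishes at $B=0$. It is therefore nonconstant, and irreducible by the second fact. ∎

Thus every $f_\lambda$ has simple roots, and $f$ is reduced. Proposition 5 and Lemma 4 now prove **Theorem 1**.

## 5. Quadratic equations on a Lagrangian

Let $\mathcal L\subset\mathbb C^{2n}$ be Lagrangian for $\sum du_k\wedge du'_k$. Define
$$\mu:\mathcal L\to\mathbb C^n,\quad\mu_k=u_ku'_k,\qquad\mathfrak s=\{a\in\mathbb C^n: a\cdot\mu=0\text{ on }\mathcal L\}.$$
The next lemma is in the spirit of existence results for critical points of products of powers of linear forms [OT].

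**Lemma 8.** The space $\mathfrak s$ is spanned by rational vectors. Let $\rho\in\mathfrak s^\perp$ have support $X$. Suppose every $a\in\mathbb Q^n$ with $a\cdot\rho=0$ agrees on $X$ with a rational vector of $\mathfrak s$. Then $\rho\in\mu(\mathcal L)$.

*Proof.* After replacing some pairs $(u_k,u'_k)$ by $(u'_k,-u_k)$, and changing signs accordingly, $\mathcal L$ is the graph $u'=\nabla q(u)$ of a quadratic form $q=\sum q_\eta u^\eta$. Then $\mu=\sum q_\eta u^\eta\eta$. So $\mathfrak s^\perp$ is spanned by the exponents $\eta$ occurring in $q$. This proves rationality. It also shows that for rational $b\in\mathfrak s$, the scaling $(u_k,u'_k)\mapsto(\epsilon^{b_k}u_k,\epsilon^{-b_k}u'_k)$ preserves $\mathcal L$.

The logarithmic Jacobian of $\mu$ is $\sum q_\eta u^\eta\,\eta\eta^T$. Choose $r=\dim\mathfrak s^\perp$ coordinates that are independent on $\mathfrak s^\perp$. By Cauchy–Binet, the corresponding principal minor is
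$$\sum_{\{\eta_1,\dots,\eta_r\}}\det(\eta_1,\dots,\eta_r)^2\prod_iq_{\eta_i}u^{\eta_i}.$$
For a generic linear weight on the exponents, the greedy algorithm gives a unique basis of least weight. Its term cannot cancel. Hence $\mu(\mathcal L)$ is dense in $\mathfrak s^\perp$.

There is therefore a point $v=(u,u')$ of $\mathcal L$, with coordinates Puiseux series in $\epsilon$, such that $\mu(v)\to\rho$ as $\epsilon\to0$. Choose $a\in\mathbb Q^n$ with $\operatorname{ord}u_k\ge a_k$ and $\operatorname{ord}u'_k\ge-a_k$. Write $v=\sum_j\epsilon^jv^{(j)}$, with $v^{(j)}\in\mathcal L$. For $j>0$, the vanishing of the symplectic product of $v^{(j)}$ and $v^{(-j)}$ reads
$$\sum_{a_k=j}\rho_k-\sum_{a_k=-j}\rho_k=0 .$$
Multiplying by $j$ and summing gives $a\cdot\rho=0$.

By hypothesis, we may rescale $v$ so that $a$ vanishes on $X$. If $a_k=0$, then $\mu_k(v^{(0)})=\rho_k$. If $a_k\ne0$, one of the two $k$-th coordinates of $v^{(0)}$ vanishes, and $\rho_k=0$. So $\mu(v^{(0)})=\rho$. ∎

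## 6. Proof of Theorem 3

Let $f^\zeta$ be the sum of the two end terms of $f$ and the monomials at the break points of $\zeta$. It is reduced, because its edge polynomials are binomials. It is congruent to $f$ modulo $t$, and is invariant under the bar in the polarized case. Put $\psi=(f^\zeta-f)/t\in E$. Since
$$\det(A+t\beta\gamma^T)=f+t\,\gamma^T\operatorname{adj}(A)\beta,\tag{6.1}$$
Proposition 5 reduces the theorem to solving
$$\gamma^T\operatorname{adj}(A)\beta=\psi,\qquad\beta,\gamma\in E^\nu,\tag{6.2}$$
with $\gamma=\bar\beta$ in the polarized case. We first solve this in $R=E/(f)$, where $\psi=f^\zeta/t$.

### Step 1. Residues

The branches $k$ of $R$ correspond to pairs consisting of a slope $\lambda=r/s$ of $\xi$ and a root $z_k$ of $f_\lambda$. Call $k$ *fixed* if $z_k$ is a root of $Q_\lambda$, and *moving* otherwise.

A Laurent monomial $\pi$ of value $1/s$ is a uniformizer on the branch. It satisfies $\frac{dz}z\wedge\frac{d\pi}\pi=-\frac{dx\wedge dy}{t}$. Hence
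$$\frac Gt\,\omega=\frac{G}{z\,\partial f/\partial z}\,\frac{d\pi}\pi .$$
If $v_\lambda(G)\ge v_\lambda(f)+e/s$ with $e\ge0$, it follows that
$$\frac Gt\,\omega\in\pi^e\,\mathbb C[[\pi]]\frac{d\pi}\pi,\qquad\operatorname{Res}_k\Big(\frac Gt\,\omega\Big)=\frac{G_\lambda(z_k)}{z_kf_\lambda'(z_k)} .\tag{6.3}$$

The entries of $t\operatorname{adj}(A)$ lie in $\mathfrak F$. So for $m\in M$ and $m^*\in M^*$, the form $mm^*\omega$ has at most simple poles, and has none on fixed branches.

Regard $z_k$ as an algebraic function of $B$. For constant vectors $\beta,\gamma$ with $\beta\gamma^T\in\mathcal B$, equations (6.1) and (6.3) give
$$d\log z_k(\beta\gamma^T)=-\operatorname{Res}_k([\beta][\gamma]\omega).\tag{6.4}$$
Such matrices span $\mathcal B$. Moving roots are transcendental, so a pole does occur on each moving branch.

### Step 2. The Lagrangian

Let $\Lambda=\prod\Lambda_k$ and $\Lambda^*=\prod\Lambda_k^*$ be the modules generated by $M$ and $M^*$ over the normalization of $R$. By (D), the annihilator of $\Lambda^*$ lies in $M\subset\Lambda$. With Step 1, this shows that $\Lambda_k\Lambda_k^*\omega$ is generated by $d\pi/\pi$ on a moving branch and by $d\pi$ on a fixed branch. It also gives
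$$M\supset\prod_{k\text{ moving}}\pi\Lambda_k\times\prod_{k\text{ fixed}}\Lambda_k,\tag{6.5}$$
and likewise for $M^*$.

On each moving branch, choose generators of $\Lambda_k$ and $\Lambda_k^*$ whose product with $\omega$ is $d\pi/\pi$. Let $u_k(m)$ and $u'_k(m^*)$ be the constant terms in these generators. By (6.5), these numbers alone decide whether an element of $\Lambda$ or $\Lambda^*$ lies in $M$ or $M^*$.

*Unpolarized case.* Let $K$ be the set of moving branches. By (D), the images of $M$ and $M^*$ in $\mathbb C^K$ are orthogonal complements $U$ and $U^\perp$. Put $\mathcal L=U\oplus U^\perp$.

*Polarized case.* The bar sends a branch $k$ of slope $\lambda$ to a branch $\bar k$ of slope $1-\lambda$, with $z_{\bar k}=z_k^{-1}$. No moving branch is self-conjugate. Let $K$ contain one branch from each moving pair, including all branches of slope $\lambda_-$. Put
$$\mathcal L=\{(u_k(m),u'_k(\bar m))_{k\in K}:m\in M\}.$$
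Since $\bar\omega=-\omega$, the form $\sum\operatorname{Res}(m\bar n\omega)$ is the standard symplectic form in these coordinates. So $\mathcal L$ is Lagrangian by (D).

In both cases, $\mu_k=\operatorname{Res}_k(mm^*\omega)$, with $m^*=\bar m$ in the polarized case. By (6.5), all of $\mathcal L$ is reached by constant vectors $\beta,\gamma$. Thus (6.4) gives
$$\mathfrak s=\Big\{a:\sum_{k\in K}a_k\,d\log z_k=0\Big\}.\tag{6.6}$$

### Step 3. The space $\mathfrak s$

Let $a\in\mathfrak s$ be integral. Extend it by zero on fixed branches, and by $a_{\bar k}=-a_k$ in the polarized case.

**Claim.** The vector $a$ takes a constant value $a_\lambda$ on the moving branches of each slope $\lambda$, and $a_{\lambda_-}=a_{\lambda_+}$.

Regard $a$ as an element of the normalization that is constant on each branch. The scaling by $a$ preserves $\mathcal L$, so (6.5) gives $aM\subset M$. The group $\Gamma=\operatorname{Aut}(\mathbb C/\overline{\mathbb Q}(B))$ fixes $A$. It therefore acts on the branches and on $\operatorname{End}M$.

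The summands of $N$ are indecomposable, pairwise non-isomorphic and defined over $\mathbb Q$. So $\operatorname{End}(N)$ modulo its radical is a product of copies of $\mathbb C$, on which $\Gamma$ acts coordinatewise. The coordinates of $a$ in this product are eigenvalues of $a$, hence integers. For $\tau\in\Gamma$, the endomorphism $\tau(a)-a$ is therefore nilpotent on $M/tM$. It is also diagonalizable on $M$, so it is zero. By Proposition 7, $\Gamma$ is transitive on the moving roots of each slope. This proves constancy.

Put $a_\lambda=0$ if there is no moving root of slope $\lambda$. Let $\Delta_\lambda^-$ and $\Delta_\lambda^+$ be the coefficients of $f$ at the two ends of that edge. The product of the moving roots is a constant times $\Delta_\lambda^-/\Delta_\lambda^+$. By (6.6), the rational function
$$\prod_\lambda(\Delta_\lambda^-/\Delta_\lambda^+)^{a_\lambda}$$
of $B$ is constant. Count its irreducible factors with multiplicity. By Proposition 7, each break point has one factor, while the endpoints have none. The count is $a_{\lambda_+}-a_{\lambda_-}$, which proves the claim.

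In the polarized case, it follows that $a_{\lambda_\pm}=0$.

### Step 4. Leading terms

Put $\rho_k=\operatorname{Res}_k(\psi\omega)$. Let $X_\pm$ be the sets of branches of slope $\lambda_\pm$. They are all moving, because $w$ is connected. By (6.3) and the hypotheses on $\zeta$, we have $\rho_k=0$ outside $X_-\cup X_+$, and
$$\rho_k=-\prod_{l\in X_-\setminus\{k\}}\Big(1-\frac{z_k}{z_l}\Big)^{-1}\ \ (k\in X_-),\qquad\rho_k=\prod_{l\in X_+\setminus\{k\}}\Big(1-\frac{z_l}{z_k}\Big)^{-1}\ \ (k\in X_+).$$
The residue theorem in $z$ gives $\sum_{X_\pm}\rho_k=\pm1$. By Step 3, $\rho=(\rho_k)_{k\in K}$ lies in $\mathfrak s^\perp$. Its support $X$ is $X_-\cup X_+$ in the unpolarized case and $X_-$ in the polarized case.

On each extreme edge occurring in $X$, divide all other roots by one chosen root. By (6.6) and Step 3, these ratios have linearly independent logarithmic differentials. So they are algebraically independent. A rational relation $a\cdot\rho=0$ is therefore an identity in these ratios.

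Let one root $z_j$, with $j\in X_-$, tend to $0$. In the unpolarized case, also let one root $z_{j'}$, with $j'\in X_+$, tend to $\infty$. The identity becomes $a_j=a_{j'}$ in the unpolarized case and $a_j=0$ in the polarized case. Constant vectors lie in $\mathfrak s$ in the unpolarized case.

So Lemma 8 applies in both cases. It gives $(u,u')\in\mathcal L$ with $u_ku'_k=\rho_k$.

### Step 5. Higher terms

We now choose $m\in\Lambda$ and $m^*\in\Lambda^*$, with constant terms $(u,u')$, such that $mm^*=\psi$. By (6.5), they will lie in $M$ and $M^*$. The branches can be treated separately.

On a branch in $K$, we must factor the power series $\psi\omega/(d\pi/\pi)$ into two series with constant terms $u_k$ and $u'_k$. If one of these is nonzero, divide by it. If both vanish, then $k\notin X$. In that case $e(\lambda)\ge2$, so the series is divisible by $\pi^2$ and again factors.

On a fixed branch, $e(\lambda)\ge1$ gives $\psi\in\Lambda_k\Lambda_k^*$, which suffices.

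In the polarized case, make these choices on one branch of each conjugate pair. Extend them to the other branch by $m^*=\bar m$. The only possible self-conjugate branch is the fixed branch tangent to $x+y=0$. There $\pi=x-y$ is a uniformizer and $\bar\pi=-\pi$. Every even series in $\pi$ has the form $b(\pi)b(-\pi)$. So $m\bar m=\psi$ is solvable on this branch too.

It remains to justify the last sentence of the theorem. There $X$ has two elements and $\rho|_X=(-1,1)$. It suffices to find a solution in which $u_k$ and $u'_k$ never both vanish.

Suppose both vanish at $k$. Put $J=\{l\notin X:u'_l\ne0\}$. By linear duality, one of the following holds.

- Some vector of $U$ vanishes on $J$ but not at $k$. Add a small multiple of it to $u$.
- Some vector of $U^\perp$ is supported on $J\cup\{k\}$ and is nonzero at $k$. Add a small multiple of it to $u'$.

In either case, the products outside $X$ remain zero. The two products on $X$ remain nonzero and sum to zero, so rescaling restores $\rho$. The number of common zeros has dropped. Repeating this gives the required solution.

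### Step 6. From $R$ to $E$

Lift $m,m^*$ to vectors $\beta,\gamma$, with $\gamma=\bar\beta$ in the polarized case. Then
$$\gamma^T\operatorname{adj}(A)\beta=\psi+\kappa f$$
for some $\kappa\in E$. Since $u'\ne0$, some entry of $\gamma$ is a unit. Choose $\eta\in E^\nu$ with $\gamma^T\eta=1$.

In the unpolarized case, replacing $\beta$ by $\beta-\kappa A\eta$ gives (6.2).

In the polarized case, $\bar\kappa=\kappa$. Replace $\beta$ by $\beta+\chi A\eta$, where $\bar\chi=\chi$, and keep $\gamma=\bar\beta$. This changes $\kappa$ into
$$\kappa+2\chi+\chi^2\,\bar\eta^TA\eta .$$
The element $\bar\eta^TA\eta$ is invariant and lies in $(x,y)$. Hensel's lemma gives an invariant $\chi$ for which this expression vanishes. This proves (6.2), and Theorem 3. ∎

## 7. Proof of Theorem 2

### Shortening a run

To *flip* a run is to exchange its last letter with the next letter.

**Lemma 9.** Suppose $w$ has a unique longest run of $0$'s, of length $a\ge3$, and that flipping it gives $w'$. Let $M'$ be a Dieudonné module of type $w'$, with a lifted standard basis. Let $e_0$ be the peak between the two exchanged letters. Then $pe_0$ and the other $e_i$ span a Dieudonné module $M$ of type $w$. It has a standard basis whose valley vectors at positions $i\neq0$ are congruent to $e_i$ modulo $pM'$.

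*Proof.* We may assume $Ve_0=e_{-1}$ and $Fe_0=e_1$. The lattice $M$ contains $FM'+VM'$, so it is a Dieudonné module. Put $\tilde e=pe_0$. In $M/pM$ we have
$$Fe_{-1}=\tilde e=Ve_1,\qquad F\tilde e=V\tilde e=0,$$
and the other relations of $w$ hold up to multiples of $\tilde e$.

So the peaks $g_j$ of $w$ generate $M/pM$ and satisfy
$$F^{a_j}g_j=V^{b_j}g_{j+1}+\kappa_j\tilde e .$$
Here $a_j,b_j$ are the run lengths, and $g_{j+1}$ is the next peak in the same word. For the longest run, say $j=0$, we have $F^ag_0=\tilde e$ and $\kappa_0=0$.

For $j\ne0$, subtract a suitable multiple of $F^{a-a_j}g_0$ from $g_j$. This removes $\kappa_j$. It does not change $Vg_j$, because $a>a_j$. So $M/pM$ is a quotient of the standard module of type $w$, and the dimensions agree. The valley vectors $V^{b_j}g_{j+1}$ are as stated. ∎

Dually, a flip of a unique longest run of $1$'s is undone by adjoining $p^{-1}$ times the valley vector between the exchanged letters.

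### Random types

Let $n$ be the height in the unpolarized case, before constant words are discarded, and let $n=g$ in the polarized case. Put $\ell=\log_2n$ and $L=\lceil1.1\,\ell\rceil$.

**Lemma 10.** For almost all types, the nonconstant words, read periodically, have these properties.

1. There are a run of $0$'s and a run of $1$'s of length $\ge0.9\,\ell$.
2. Every block of $L$ consecutive letters contains at least $10$ changes of letter.
3. Every word of length $\ge0.8\,\ell$ contains $0000$ and $1111$.

*Proof.* Consider first the unpolarized case. Lyndon factorization [CFL] is a bijection between linear words of length $n$ and types of length $n$. So a given primitive cyclic word of length $j\le n$ occurs with probability $2^{-j}$. A similar count is used in [Sh].

For (1), a random linear word contains $0^j1$, with $j=\lceil0.9\ell\rceil$, with probability tending to $1$. Such a block lies inside one Lyndon factor. Runs of $1$'s follow by symmetry.

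For (2), there are $O(L^9)$ bad blocks. Words of length at least $L$ containing one contribute probability $O(nL^92^{-L})$. A shorter word is determined by its length and the bad block, and its length exceeds $(L-1)/10$. These words contribute $O(L^{10}2^{-L/10})$. Both bounds tend to zero.

For (3), the number of words of length $j$ avoiding a fixed block is $O(c^j)$ for some $c<2$. The sum of $(c/2)^j$ over $j\ge0.4\,\ell$ tends to zero.

In the polarized case, replace $\alpha$ by its difference sequence $(\alpha_i+\alpha_{i+1}\bmod2)$. This identifies orbits of primitive words under complementation, of total length $2j$, with primitive words of length $j$. So polarized types correspond to unpolarized types of length $g$. The same estimates apply, because runs become runs of $0$'s and changes of letter become $1$'s. For (3), use the block $0001000$. ∎

### Conclusion

Let $n$ be large, and let $w$ be as in Lemma 10. Flip the longest run of $0$'s if it is unique and another run of $0$'s is exactly one letter shorter. Do the same for $1$'s. Call the result $w'$. In the polarized case, the two flips are dual to each other.

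By Lemma 10(2), the nine runs on either side of a flipped run have total length less than $0.3\,\ell$. So the flips do not interact, and they affect no other long run. In $w'$, every block of length $L$ has at least three of each letter. Every word of length $\ge0.8\,\ell$ contains $00$ and $11$.

**(a) $\mathcal N(w')\subset\mathcal N(w)$.** Apply Lemma 9 and then its dual.

In the polarized case, we must check self-duality. By uniqueness of the polarization modulo $p$ [O2, Thm. 9.4], we may assume $\langle e_i,e_j\rangle\equiv0$ unless $j=i^*$. Here $*$ is an involution on positions as in §3, exchanging the two flips. Lemma 9 gives a sublattice $M$ of colength one. It has a valley vector $e\equiv e_{0^*}\pmod{pM'}$, so $\langle e,M\rangle$ is divisible by $p$. The form is therefore integral on the lattice obtained by adjoining $p^{-1}e$. This lattice has the same volume as $M'$, so it is self-dual.

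**(b) $H_{\xi_{w'}}\le H_{\xi_w}+1$ on $[0,1]$.** Start with taut strings of $w'$. Let $\delta,\delta'$ be the slopes at two exchanged letters. Replace them by $0,\ \delta+\delta'$ for a flip of $0$'s, and by $1,\ \delta+\delta'-1$ for a flip of $1$'s. This gives strings $\phi$ of $w$.

The two replacements lower $\sum\min(\lambda,\delta_i)$ by at most $\lambda$ and $1-\lambda$, respectively. Also $H_\phi\le H_{\xi_w}$, by Lemma 4 and Theorem 1. This proves (b).

**(c) $w'$ is connected.** Let $a\ge0.9\,\ell-1$ be the greatest length of a run of $0$'s in $w'$. An interval containing $j\ge1$ ones has length less than
$$L(j/3+1)\le\tfrac23L(j+1)<(a-1)(j+1).$$
Every word has mean slope at least $3/L>1/(a-1)$. By (T), a maximal interval of taut slopes $\le1/(a-1)$ therefore contains no $1$.

Such an interval has rise one and length $a-1$ or $a$. It has no interior bend, since bends occur at integer heights. So the least slope of $\xi_{w'}$ is $1/a$, and it occurs exactly on the runs of length $a$.

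A word containing such a run contains $00$ and $11$. It is therefore not Christoffel, and its interval contains $[1/a,1/2]$. The same argument applies to the greatest slope. This proves (c).

**(d) Theorem 3 applies to $w'$ and $\zeta$.** By (b), the break points of $\zeta$ lie at least $1$ above $\xi_{w'}$. This gives condition (1).

Let $\lambda=r/s$ be a non-extreme slope of $\xi_{w'}$. The minimum defining $H_\zeta(\lambda)$ is attained at a vertex of $\zeta$. If that vertex is a break point, then $e(\lambda)\ge s\ge2$.

If it is the origin, and $w'$ has $j$ runs $0^a$, then
$$e(\lambda)=s\sum_i\max(0,\lambda-\delta_i)\ge j\,(ra-s).$$
Here $ra-s\ge1$, so we are done if $j\ge2$. If $j=1$, there is no run of $0$'s of length $a-1$, by the construction of $w'$. Then (c) gives $\lambda>1/(a-1)$, so $ra-s>r\ge1$. The other endpoint is treated in the same way.

Thus $\zeta\in\mathcal N(w')\subset\mathcal N(w)$. ∎

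## 8. Sharpness of Theorem 3

Let $w$ be the word $0^31^50^31^3$, in the unpolarized case. It is connected. The slopes of $\xi_w$ are $1/3,2/3,4/5$, with multiplicities $6,3,5$.

Let $\zeta$ have slopes $3/7$ and $5/7$, each with multiplicity $7$. It lies strictly above $\xi_w$ away from the endpoints, and $e(2/3)=1$. We claim that $\zeta\notin\mathcal N(w)$.

Otherwise, Proposition 5 gives $b=(b_{ij})\in\operatorname{Mat}_2(E)$ and $\theta\ne0$ such that
$$\det\begin{pmatrix}x^3+tb_{11}&\theta y^5+tb_{12}\\y^3+tb_{21}&x^3+tb_{22}\end{pmatrix}$$
has vertices $x^6,\ x^2y^3,\ y^8$. The coefficients of $x^4y,\ x^2y^2,\ xy^4,\ xy^5$ must vanish. So at the origin,
$$\operatorname{tr}b=\det b=b_{12}=\partial_yb_{12}=0 .$$
It follows that $b_{11}=b_{22}=0$ there. The coefficient $\partial_y(\det b)(0)$ of $x^2y^3$ then vanishes, a contradiction.

The straight polygon does occur, by taking $b=0$. So $\zeta$ is a gap between two members of $\mathcal N(w)$.
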